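\documentclass{amsart}
\usepackage{amssymb}

\title{Two F-blowups resolve a normal toric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\AA{\mathbb A}
\def\GG{\mathbb G}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}
\def\cG{\mathcal G}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\tp}{top}
\def\GHilb{\mathrm{Hilb}^{G}}

\begin{document}

\begin{abstract}
We prove that an F-blowup of sufficiently high order of an arbitrary normal
toric threefold is normal and has only ordinary double points. One more
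F-blowup makes it smooth. This answers Yasuda's question on the iteration of
F-blowups for all threefolds with normal toric singularities, with a number of
steps that does not depend on the singularities. The proof uses periodic
Voronoi diagrams in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the resolution of singularities by means of the Frobenius
morphism. Let $X$ be a variety over a perfect field of characteristic $p>0$.
The \emph{universal flattening} of a coherent sheaf on $X$ is the smallest
modification of $X$ on which the pull-back of the sheaf, taken modulo torsion,
is locally free.

\begin{defn}[Yasuda \cite{Yas}]
The \emph{$e$-th F-blowup} $\FB_e(X)$ is the universal flattening of
$\cO_X^{1/p^e}$.
\end{defn}

For $e>0$, the morphism $\FB_e(X)\to X$ is projective and modifies $X$
precisely along the singular locus. It involves no choice of coordinates,
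embedding or boundary, and it commutes with smooth morphisms and products.
Yasuda proved that one F-blowup of high order resolves a curve, and that it
gives the minimal resolution of a normal toric surface. He also observed that
one F-blowup is not enough in general, and asked the following.

\begin{Q}[{\cite[Question 1.4]{Yas}}]\label{Q-iteration}
Can one reach a smooth variety by applying F-blowups repeatedly?
\end{Q}

For surfaces, one F-blowup suffices in the F-regular case \cite{Hara}, and
finitely many suffice for rational singularities \cite{HSY}. In dimension
three, the positive results mostly concern quotient singularities. The reason
is that a high F-blowup of a tame quotient $\AA^3/G$ is the $G$-Hilbert scheme
\cite[\S4]{Yas}, which is smooth for $G\subset SL(3)$ \cite{Nak,BKR}. For
terminal cyclic quotients, K\k{e}dzierski \cite{Ked} found that the $G$-Hilbert
scheme has only nodes. Here a \emph{node} is the singularity $x_1x_3=x_2x_4$.
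Recently Kaijima \cite{Kai} extended this to all canonical abelian quotients,
and deduced that two F-blowups resolve a toric threefold which is
$\mathbb Q$-factorial and canonical. His proof goes through the classification
of these singularities and computes the charts family by family.

We show that both hypotheses can be dropped. For a toric variety over any
field and a positive integer $l$, let $\FB_{(l)}$ denote the universal
flattening of the push-forward of the structure sheaf by the toric $l$-th power
map. Over a perfect field of characteristic $p$, we have
$\FB_{(p^e)}=\FB_e$.

\begin{thm}[Theorem \ref{thm-toric}]\label{intro-toric}
Let $X$ be a normal toric threefold over a field. For $l\gg0$, the variety
$\FB_{(l)}(X)$ is covered by copies of $\AA^3$ and of
$\{x_1x_3=x_2x_4\}\subset\AA^4$. Moreover $\FB_{(l')}(\FB_{(l)}(X))$ is smooth
for every $l'\ge2$.
\end{thm}

The cones defining $X$ may have any number of rays and any multiplicities.
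No normalization is performed at either step. Since F-blowups do not refer to
the torus action, we obtain an answer to Question \ref{Q-iteration} for
varieties which are only locally toric.

\begin{thm}[Theorem \ref{thm-local}]
Let $X$ be a threefold with normal toric singularities over a perfect field of
positive characteristic. Then, for $e\gg0$ and every $e'\ge1$,
\[
 \FB_{e'}(\FB_e(X))\longrightarrow X
\]
is a projective resolution which is an isomorphism over the smooth locus.
\end{thm}

The number of steps is optimal (Example \ref{ex-node}). We also obtain
consequences in higher dimension, for $G$-Hilbert schemes, and for the
essential divisors studied in \cite{CDY,CKY} (Corollaries \ref{cor-codim},
\ref{cor-G} and \ref{cor-essential}).

\begin{rem}
The F-blowup was introduced as a relative of the Nash blowup. Iterated Nash
blowups can fail to resolve a threefold \cite{CDLL2}, and iterated normalized
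Nash blowups can fail in every dimension at least four \cite{CDLL}.
\end{rem}

\begin{rem}
We do not settle Question \ref{Q-iteration} for arbitrary threefolds. Our proof
needs $X$ to be normal and the first exponent to be large. It is also
specific to dimension three. An F-blowup of a toric fourfold need not have
hypersurface singularities (Example \ref{ex-fourfold}), and in higher dimension
it need not be normal \cite{CMT}.
\end{rem}

The proof uses no classification of cones. A chart of $\FB_{(l)}(X)$ is given
by a monoid $\Gamma\subset\ZZ^3$. We grade $\ZZ^3$ so that the nonzero elements
of $\Gamma$ of lowest degree span $\RR^3$. We then place a copy of the cone of
$X$ at each lattice point of non-negative degree and look at the union from
below. After the cone is rounded slightly, the picture is a doubly periodic
Voronoi diagram in the plane, in which every minimal generator of $\Gamma$
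appears as a pair of adjacent cells. The generators of lowest degree form a
bipartite graph on a two-dimensional torus, and Euler's formula shows that
there are three or four of them. Finally, removing the cones degree by degree,
we show that there are no other generators.

The description of the charts is Yasuda's \cite[\S3]{Yas}. Adjacency of
lattice points with respect to a convex body goes back to Scarf \cite{Sca}, and
planar graphs were attached to monomial ideals in three variables by Miller and
Sturmfels \cite{MS}. Hexagonal tilings are familiar from the $G$-Hilbert
schemes of abelian subgroups of $SL(3)$ \cite{Nak,CR}.

In Section \ref{sec-toric} we describe the charts and state the main result in
terms of monoids. In Section \ref{sec-Voronoi} we construct the Voronoi
diagrams, and in Section \ref{sec-monoid} we use them to determine the monoids.
Section \ref{sec-resolution} contains the geometric consequences.

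\subsection*{Convention}
Varieties are integral, separated and of finite type over a field $k$.
Unless stated otherwise, $k$ is arbitrary. A nonzero element of a monoid is
\emph{irreducible} if it is not a sum of two nonzero elements.

\section{Toric computation of the F-blowup}\label{sec-toric}

\subsection{Affine charts}

Let $M\cong\ZZ^d$, and let $C\subset M_\RR$ be a $d$-dimensional rational
polyhedral cone containing no line. Put $A:=C\cap M$ and $X:=\Spec k[A]$.
By definition, $\FB_{(l)}(X)$ is the universal flattening of the $k[A]$-module
$k[(1/l)A]$.

For $\xi\in M_\RR$, put
\[
 M_\xi:=\{a\in M\mid \xi-a\in C\},\qquad
 I_\xi:=\bigoplus_{a\in M_\xi}k\cdot x^{-a}\subset k[M].
\]
Then $I_\xi$ is a nonzero fractional ideal of $k[A]$. Sorting monomials by
their classes modulo $M$ gives
\begin{equation}\label{eq-decomposition}
 k[(1/l)A]\cong\bigoplus_{\xi\in(1/l)M/M}I_\xi .
\end{equation}
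The universal flattening of a module of rank $n$ is the blowup of its $n$-th
exterior power modulo torsion, viewed as a fractional ideal (see \cite{Vil} or
\cite[\S2.1]{HSY}). Hence $\FB_{(l)}(X)$ is the blowup of the product of the
ideals in \eqref{eq-decomposition}.

\begin{lem}\label{lem-conic}
For each $\xi$, we have $M_{\xi+\delta}=M_\xi$ for all sufficiently small
$\delta\in C$. Up to translation by $M$, there are finitely many sets $M_\xi$.
For $l\gg0$, all of them occur with $\xi\in(1/l)M$.
\end{lem}

\begin{proof}
Write $C=\{v_1\ge0,\dots,v_n\ge0\}$ with integral linear forms $v_i$. Then
$M_\xi$ is defined by the inequalities $v_i(a)\le\lfloor v_i(\xi)\rfloor$.
This gives the first assertion. The second follows by taking $\xi$ in a bounded
fundamental domain of $M$. By the first assertion, each of the finitely many
sets occurs for a nonempty open set of $\xi$, and this open set meets $(1/l)M$
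for $l\gg0$.
\end{proof}

A linear form $w$ on $M_\RR$ is called a \emph{generic weight} if it is positive
on $C\setminus\{0\}$ and injective on $M$. For such $w$, let $\tp(\xi)$ be the
element of $M_\xi$ at which $w$ is largest.

\begin{defn}
We denote by $\Gamma_w\subset M$ the monoid generated by
\[
 \{\tp(\xi)-a\mid \xi\in M_\RR,\ a\in M_\xi\}.
\]
\end{defn}

The form $w$ is positive on $\Gamma_w\setminus\{0\}$. Taking $\xi=0$ shows
$A\subset\Gamma_w$. The following is a restatement of the description in
\cite[\S3]{Yas}.

\begin{prop}\label{prop-chart}
Each $\Gamma_w$ is finitely generated. For $l\gg0$, the variety $\FB_{(l)}(X)$
is covered by the open subsets $\Spec k[\Gamma_w]$, where $w$ runs over the
generic weights.
\end{prop}

\begin{proof}
Let $J$ be the product of the ideals in \eqref{eq-decomposition}. Its monomial
of least $w$-weight is the product of the $x^{-\tp(\xi)}$. The corresponding
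chart of the blowup is the spectrum of the algebra generated over $k[A]$ by the
fractional ideals $x^{\tp(\xi)}I_\xi$. For $l\gg0$ this algebra is
$k[\Gamma_w]$, by Lemma \ref{lem-conic}. In particular $\Gamma_w$ is finitely
generated.

Every vertex of the Newton polyhedron of $J$ minimizes some generic weight.
The monomials at the vertices generate a reduction of $J$, so their charts cover
the blowup.
\end{proof}

Sections \ref{sec-Voronoi} and \ref{sec-monoid} are devoted to the proof of the
following theorem.

\begin{thm}\label{thm-monoid}
Suppose $d=3$. For every generic weight $w$, the monoid $\Gamma_w$ is generated
either by a basis $m_1,m_2,m_3$ of $M$, or by such a basis together with
$m_4=m_1-m_2+m_3$.
\end{thm}

\subsection{The node}

The case $n=2$ of the next computation is also in \cite{Kai}.

\begin{lem}\label{lem-node}
Let $X=\{yy'=x_1\cdots x_n\}\subset\AA^{n+2}$ and $l\ge2$. Then $\FB_{(l)}(X)$
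is the blowup of the product of the ideals
\[
 \Big\langle y,\ \prod_{i\in S}x_i\Big\rangle,\qquad S\subset\{1,\dots,n\}.
\]
For $n=2$, it is the blowup of the origin, and hence is smooth.
\end{lem}

\begin{proof}
The monomial $y^\beta\prod x_i^{\alpha_i}$ is regular on $X$ if and only if
$\alpha_i\ge0$ and $\alpha_i+\beta\ge0$ for all $i$. Translating by $M$, we may
assume that $-\xi$ has coordinates $\beta=\theta\in[0,1)$ and
$\alpha_i=\gamma_i\in(-1,0]$. Put $S:=\{i\mid\gamma_i+\theta>0\}$. Then $I_\xi$
is spanned by the regular monomials with $\alpha_i+\beta\ge1$ for $i\in S$, so
it is the displayed ideal. Every $S$ is obtained with $\theta=1/l$ and
$\gamma_i\in\{0,-1/l\}$.

For $n=2$, only two of these ideals are not principal, and
\[
 \langle y,x_1\rangle\langle y,x_2\rangle=y\cdot\langle y,y',x_1,x_2\rangle .
 \qedhere
\]
\end{proof}

\section{Voronoi diagrams}\label{sec-Voronoi}

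In this section and the next, we suppose $d=3$, fix a generic weight $w$ and
write $\Gamma:=\Gamma_w$. We write $a\preceq b$ if $b-a\in\Gamma$. The
irreducible elements of $\Gamma$ are finite in number, generate $\Gamma$, and
belong to every set of generators.

\subsection{Levels}

\begin{lem}\label{lem-level}
There is a surjective homomorphism $\nu:M\to\ZZ$, positive on
$\Gamma\setminus\{0\}$, whose minimum on $\Gamma\setminus\{0\}$ is attained at
three linearly independent vectors.
\end{lem}

\begin{proof}
Consider the linear forms on $M_\RR$ which are at least $1$ at every
irreducible element of $\Gamma$. They form a rational polyhedron. It contains a
multiple of $w$, and it contains no line because $\Gamma$ spans $M_\RR$.
So it has a vertex, at which three linearly independent inequalities are
equalities. Let $\nu$ be the primitive integral vector on the ray through this
vertex.
\end{proof}

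We fix such a $\nu$ and call $\nu(a)$ the \emph{level} of $a$. Let $\ell$ be
the least level of a nonzero element of $\Gamma$, and put
\[
 \Delta:=\{m\in\Gamma\mid\nu(m)=\ell\}.
\]
The elements of $\Delta$ are irreducible. Since $a\preceq\tp(\xi)$ for every
$a\in M_\xi$,
\begin{equation}\label{eq-top}
 \tp(\xi)\text{ is the only element of $M_\xi$ of maximal level.}
\end{equation}

Let $H:=\ker\nu\subset M_\RR$. This plane is spanned by the differences of
elements of $\Delta$. Choose $u$ in the interior of $C$ with $\nu(u)=1$, and
denote by $\bar a:=a-\nu(a)u$ the projection of $a$ to $H$. As
$A\subset\Gamma$, the form $\nu$ is positive on $C\setminus\{0\}$. Therefore
\[
 C=\{z+su\mid z\in H,\ s\ge g_0(z)\}
\]
for a convex, positively homogeneous function $g_0$ on $H$ which is positive
away from $0$.

\subsection{Rounding the cone}

We will replace $C$ with a slightly smaller, strictly convex cone. We first
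make some choices. Take a Euclidean norm on $H$ with $|z|\le g_0(z)$. Take
$R>0$ such that for every $z\in H$ there is $a\in M\cap H$ with
$3g_0(z-a)\le R$. For each irreducible $m\in\Gamma$, take $\xi_m\in M_\RR$ with
\[
 \tp(\xi_m)=m\quad\text{and}\quad 0\in M_{\xi_m}.
\]
This is possible because $m$ is one of the generators in the definition of
$\Gamma$. By Lemma \ref{lem-conic}, we may assume that $\xi_m$ and $\xi_m-m$
lie in the interior of $C$.

For $0<\epsilon<1$, put
\[
 g(z):=(1+\epsilon)g_0(z)+\epsilon^2|z|,\qquad
 C':=\{z+su\mid s\ge g(z)\}\subset C.
\]
We fix $\epsilon$ so that the following hold.
\begin{enumerate}
\item[(a)] $\epsilon(R+1)<1$.
\item[(b)] $\xi_m$ and $\xi_m-m$ lie in $C'$ for every irreducible
$m\in\Gamma$.
\item[(c)] The boundary of $C'$ contains no nonzero point of $M$.
\end{enumerate}
Conditions (a) and (b) hold for all small $\epsilon$, and (c) excludes only
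countably many values.

We have $g(z+z')\le g(z)+g(z')$, with equality only if one of $z,z'$ is a
non-negative multiple of the other. For $a\in M$, define a function on $H$ by
\[
 f_a(z):=\nu(a)+g(z-\bar a).
\]
Then $z+su\in a+C'$ if and only if $f_a(z)\le s$. The triangle inequality shows
that for all $a,b\in M$,
\begin{equation}\label{eq-ray}
 f_b-f_a\text{ is non-increasing along every ray issuing from }\bar a .
\end{equation}

The next lemma says that the rounding creates no new relations among lattice
points. It is important that the inequality in its last hypothesis is not
strict.

\begin{lem}\label{lem-compare}
Let $a,b\in M$, $z\in H$ and $s\in\RR$. Suppose that $\nu(a)\le\nu(b)$, that
$f_a(z)\le s$ and $f_b(z)\le s$, and that $f_c(z)\ge s$ for every $c\in M$ with
$\nu(c)>\nu(b)$. Then $a\preceq b$.
\end{lem}

\begin{proof}
After a translation, we may assume $b=0$. Then $s\ge0$. Since $g\le3g_0$, some
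point $c$ of level $1$ satisfies $f_c(z)\le R+1$. Hence $s\le R+1$. Put
\[
 s':=s/(1+\epsilon),\qquad \xi:=z+s'u.
\]
For $c\in\{a,0\}$ we have $\nu(c)\le0$, and so
\[
 \nu(c)+g_0(z-\bar c)\le f_c(z)/(1+\epsilon)\le s'.
\]
Thus $a,0\in M_\xi$. If some $c\in M_\xi$ had level at least $1$, then
\begin{align*}
 f_c(z)&\le(1+\epsilon+\epsilon^2)\big(\nu(c)+g_0(z-\bar c)\big)-\epsilon\\
 &\le s+\epsilon^2s'-\epsilon\\
 &\le s+\epsilon^2(R+1)-\epsilon<s,
\end{align*}
contrary to the hypothesis. By \eqref{eq-top} we obtain $\tp(\xi)=0$, and
therefore $a\preceq0$.
\end{proof}

\subsection{Cells}

\begin{defn}
For $h\in\ZZ$ and $a\in M$ with $\nu(a)\ge h$, put
\[
 V_h(a):=\{z\in H\mid f_a(z)\le f_b(z)\text{ for all $b\in M$ with }
 \nu(b)\ge h\}.
\]
If this set is nonempty, we call it an \emph{$h$-cell}, of level $\nu(a)$.
\end{defn}

Directly from the definition,
\begin{gather}
 V_{h+\nu(b)}(a+b)=V_h(a)+\bar b\qquad(b\in M),\label{eq-translate}\\
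 V_h(a)\subset V_{h+1}(a)\qquad(\nu(a)\ge h+1).\label{eq-grow}
\end{gather}
Let $r\ge1$ be the least level of a nonzero point of $C'\cap M$.

\begin{lem}\label{lem-cell}
Let $h\in\ZZ$.
\begin{enumerate}
\item The set $V_h(a)$ is nonempty if and only if $h\le\nu(a)<h+r$. In this
case it is the only $h$-cell containing $\bar a$. The $h$-cells are compact and
form a locally finite cover of $H$.
\item A ray issuing from $\bar a$ meets the $h$-cell $V_h(a)$ in a segment
$[\bar a,z]$ with $z\ne\bar a$. The end point $z$ is the only point of this
segment which lies in another $h$-cell. The set of all these end points, called
the \emph{rim} of the cell, is homeomorphic to a circle.
\item If $z\in V_h(b)$, and $a\in M$ satisfies $\nu(a)\le\nu(b)$ and
$f_a(z)\le f_b(z)$, then $a\preceq b$. In particular, if $V_h(a)$ meets
$V_h(b)$ and $\nu(a)\le\nu(b)$, then $a\preceq b$. Distinct $h$-cells of the
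same level are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $c\in C'\cap M$ of level $r$. By (c), it is an interior point of $C'$,
so $f_{a-c}<f_a$ everywhere. Thus $V_h(a)$ is empty if $\nu(a)\ge h+r$. Now
let $h\le\nu(a)<h+r$, and let $b\ne a$ have level at least $h$. Then
$\nu(a-b)<r$, so $a-b\notin C'$. This means $f_b(\bar a)>f_a(\bar a)$.

The function $\min_{\nu(b)\ge h}f_b$ is at most $h+R$. So the cell $V_h(a)$ is
closed and lies within a fixed distance of $\bar a$. The points of finitely many
levels project to finitely many translates of the lattice $M\cap H$. This gives
the last assertion.

(2) By \eqref{eq-ray} and compactness, the intersection is a segment
$[\bar a,z]$. The points of the ray just beyond $z$ lie in finitely many other
cells, so $z$ lies in another cell. In particular $z\ne\bar a$.

Suppose that a point $z'\ne z$ of the segment lies in $V_h(b)$ with $b\ne a$.
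The function $f_b-f_a$ vanishes at $z'$ and is non-negative at $z$. By
\eqref{eq-ray}, it vanishes at $z$. With $v:=z-z'$, this gives
\[
 g(z-\bar b)=g(z'-\bar b)+g(v).
\]
Hence $z'-\bar b=\beta v$ for some $\beta\ge0$. We also have
$z'-\bar a=\alpha v$ for some $\alpha\ge0$. Now $f_a(z')=f_b(z')$ implies
\[
 a-b=(\beta-\alpha)\,(v+g(v)u),
\]
which contradicts (c).

The rim is the intersection of $V_h(a)$ with the union of the other cells, so it
is compact. Radial projection from $\bar a$ maps it continuously and bijectively
onto a circle, and is therefore a homeomorphism.

(3) Apply Lemma \ref{lem-compare} with $s=f_b(z)$. For the last assertion, note
that $\Gamma$ has no nonzero element of level $0$.
\end{proof}

\subsection{Irreducible elements}

\begin{prop}\label{prop-adjacent}
For every irreducible $m\in\Gamma$, there is a point $z_m\in H$ which lies in
$V_0(0)$ and $V_0(m)$, and in no other $0$-cell.
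\end{prop}

\begin{proof}
For $0\le t\le1$, put $L_t:=M\cap(t\xi_m-C')$. Since $\xi_m\in C'$, these sets
increase with $t$ and contain $0$. By Lemma \ref{lem-compare}, each $L_t$ has a
unique element $a_t$ of maximal level, and $a\preceq a_t$ for all $a\in L_t$.
We have $a_0=0$. Since $m\in L_1\subset M_{\xi_m}$, we also have $a_1=m$. It
follows that $0\preceq a_t\preceq m$. As $m$ is irreducible,
$a_t\in\{0,m\}$ for all $t$.

Let $t>0$ be the least number with $m\in L_t$, and write $t\xi_m=z_0+su$. Then
\[
 f_0(z_0)\le s=f_m(z_0).
\]
For $t'<t$, the only point of $L_{t'}$ of non-negative level is $0$. Moreover
the only point of $L_t$ of level at least $\nu(m)$ is $m$. Hence the following
holds at $z=z_0$, for every $c\in M\setminus\{0,m\}$:
\begin{equation}\label{eq-witness}
 f_c(z)\ge f_m(z)\ \text{ if }\nu(c)\ge0,\qquad
 f_c(z)>f_m(z)\ \text{ if }\nu(c)\ge\nu(m).
\end{equation}
By \eqref{eq-ray}, it holds on the whole segment $[\bar m,z_0]$.

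We claim that $m\notin C'$. Suppose otherwise. Then $f_0\le f_m$ everywhere and
$\nu(m)\ge r$. On the other hand $z_0\in V_1(m)$, so $\nu(m)=r$ by Lemma
\ref{lem-cell}(1). A point of the rim of $V_1(m)$ lies in a $1$-cell $V_1(c)$
with $c\ne m$ and $1\le\nu(c)\le r$. Lemma \ref{lem-cell}(3), applied at this
point, gives $0\preceq c\preceq m$. This contradicts the irreducibility of $m$.

Thus $f_0(\bar m)>f_m(\bar m)$, and there is a point $z_m\in[\bar m,z_0]$ with
$f_0(z_m)=f_m(z_m)$. By \eqref{eq-witness}, it lies in $V_0(0)\cap V_0(m)$.
If it lay in a third cell $V_0(c)$, then $\nu(c)<\nu(m)$ by
\eqref{eq-witness}. Again Lemma \ref{lem-cell}(3) would give
$0\preceq c\preceq m$, which is impossible.
\end{proof}

\section{Determination of the monoid}\label{sec-monoid}

\subsection{The lowest level}

For $a\in M$ and $m\in\Delta$, consider the broken line
\[
 \gamma(a,m):=[\bar a,\ \bar a+z_m]\cup[\bar a+z_m,\ \bar a+\bar m].
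\]
We call $\bar a+z_m$ its \emph{midpoint}. Put $h:=\nu(a)$. By
\eqref{eq-translate} and Proposition \ref{prop-adjacent}, the midpoint lies in
exactly two $h$-cells, namely $V_h(a)$ and $V_h(a+m)$. By Lemma
\ref{lem-cell}(2), every other point of $\gamma(a,m)$ lies in exactly one
$h$-cell, which is one of these two. Put
\[
 \cG_h:=\bigcup_{\nu(a)=h,\ m\in\Delta}\gamma(a,m).
\]
The two cells containing a midpoint determine the broken line. Two segments
issuing from the same $\bar a$ and ending at different points of the rim meet
only at $\bar a$. Hence the broken lines in $\cG_h$ meet only at common ends.

So $\cG_h$ is a graph embedded in the plane $H$. It is locally finite,
bipartite and invariant under $M\cap H$, and it has no multiple edges. We
identify its vertices with the points of $M$ of levels $h$ and $h+\ell$.

We will use the following observation. For distinct $m,m'\in\Delta$, each
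connected component of $\cG_h$ contains an infinite zigzag path
\[
 \dots,\ a,\ a+m,\ a+m-m',\ a+2m-m',\ \dots
\]
with period $m-m'$. Such a path follows a line of direction $m-m'$ at bounded
distance. Two such paths with linearly independent periods must meet, because
they cross a large parallelogram between different pairs of opposite sides.
Since the vectors $m-m'$ span $H$,
\begin{equation}\label{eq-meet}
 \text{every component of $\cG_h$ meets every component of $\cG_{h'}$}
 \qquad(h,h'\in\ZZ).
\end{equation}

\begin{lem}\label{lem-one}
We have $\ell=1$. The graph $\cG_0$ is connected, and $\Delta$ generates the
group $M$.
\end{lem}

\begin{proof}
Take $z\in\cG_0\cap\cG_1$. It lies in a cell $V_0(a)$ of level $0$ or $\ell$,
and on a broken line $\gamma(b,m)$ with $\nu(b)=1$.

If $\nu(a)=\ell$, then $z\in V_1(a)$ by \eqref{eq-grow}. So $a$ is $b$ or
$b+m$, and comparing levels gives $\ell=1$.

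Suppose that $\nu(a)=0$. Let $z'$ be the midpoint of $\gamma(b,m)$, and choose
$c\in\{b,b+m\}$ with $z\in[\bar c,z']$. We have $f_a(z)\le f_c(z)$, and so
\eqref{eq-ray} gives
\[
 f_a(z')\le f_c(z')=f_b(z').
\]
Since $z'\in V_1(b)$, Lemma \ref{lem-cell}(3) shows $b-a\in\Gamma$. This
element has level $1$, so again $\ell=1$.

The connectedness follows from \eqref{eq-meet} with $h=h'=0$. It implies that
the differences of elements of $\Delta$ generate $M\cap H$. Hence $\Delta$
generates $M$.
\end{proof}

A \emph{face} is a connected component of $H\setminus\cG_0$. The vertices on its
boundary are its \emph{corners}.

\begin{prop}\label{prop-face}
One of the following holds.
\begin{enumerate}
\item $\Delta=\{m_1,m_2,m_3\}$ is a basis of $M$. For each face, there is a
point $o\in M$ of level $2$ such that the corners are
\[
 o-m_i\quad\text{and}\quad o-m_i-m_j\quad(i\ne j).
\]
\item $\Delta$ has four elements. For each face, they can be numbered so that
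$m_1+m_3=m_2+m_4$ and the corners are
\[
 o,\quad o+m_1,\quad o+m_1-m_2,\quad o+m_4
\]
for a point $o\in M$ of level $0$. The vectors $m_1,m_2,m_3$ are a basis of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n:=|\Delta|\ge3$. The faces are bounded, since $\cG_0$ contains all
translates under $M\cap H$ of two zigzag paths with independent periods. They
are open discs, since $\cG_0$ is connected. We thus obtain a cell decomposition
of the torus $H/(M\cap H)$ with $2$ vertices and $n$ edges, the latter indexed
by $\Delta$. By Euler's formula, it has $n-2$ faces.

The boundary of a face of $\cG_0$ is a closed walk which alternately adds and
subtracts elements of $\Delta$. Two consecutive steps use different elements,
because every vertex has degree $n>1$. So the walk has length at least $4$.
The $n-2$ faces on the torus together use each element of $\Delta$ twice.
Therefore
\[
 4(n-2)\le2n,
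\]
that is, $n\le4$.

Suppose $n=3$. Then $\Delta$ is a basis by Lemma \ref{lem-one}, and the walk has
length $6$. Starting at a corner $a$ of level $0$, write its steps as
\[
 +m_1,\ -m_1',\ +m_2,\ -m_2',\ +m_3,\ -m_3'.
\]
The triple $(m_i')$ is a permutation of $(m_i)$. Since cyclically consecutive
steps use different elements, we get $m_1'=m_3$, $m_2'=m_1$ and $m_3'=m_2$, and
the $m_i$ are distinct. This is case (1), with $o=a+m_1+m_2$.

Suppose $n=4$. Then both faces on the torus have length $4$. If one of them used
an element $m$ twice, it would give a relation $2m=m'+m''$ with $m,m',m''$
distinct. The other face would use $m'$ and $m''$ once each, and the fourth
element $m'''$ twice. It would give $2m'''=m'+m''$, contrary to $m\ne m'''$.
So each walk has the form $+m_1,-m_2,+m_3,-m_4$ with four distinct elements.
Together with Lemma \ref{lem-one}, this gives case (2).
\end{proof}

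\subsection{The higher levels}

Let $\Gamma'\subset\Gamma$ be the submonoid generated by $\Delta$. It remains to
prove that $\Gamma'=\Gamma$.

\begin{defn}
An \emph{$h$-island} is a connected component of the union of the $h$-cells of
level at least $h+2$.
\end{defn}

Cells are connected, so an island is a union of cells. A $0$-island is disjoint
from $\cG_0$. Hence it lies in one face and consists of finitely many cells.

\begin{lem}\label{lem-corner}
Let $K$ be a $0$-island, contained in a face $\Phi$. If $\nu(a)\in\{0,1\}$ and
$V_0(a)$ meets $K$, then $a$ is a corner of $\Phi$.
\end{lem}

\begin{proof}
Take $z\in V_0(a)\cap K$. It lies on the rim of $V_0(a)$ and not on $\cG_0$.
The intersection $\cG_0\cap V_0(a)$ consists of segments from $\bar a$ to other
points of the rim. So $[\bar a,z]$ meets $\cG_0$ only at $\bar a$, and the rest
of this segment lies in $\Phi$.
\end{proof}

\begin{lem}\label{lem-two}
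Let $K$ be a $0$-island containing a cell $V_0(c)$ of level $2$. If
$\nu(a)\in\{0,1\}$ and $V_0(a)$ meets $K$, then $c-a\in\Gamma'$.
\end{lem}

\begin{proof}
Let $\Phi$ be the face containing $K$, and let $S$ be the set of its corners of
level $0$. We first show
\begin{equation}\label{eq-inclusion}
 c-\Delta\subset S+\Delta .
\end{equation}
Let $m\in\Delta$ and put $b:=c-m$. The only $1$-cells meeting $\gamma(b,m)$ are
$V_1(b)$ and $V_1(c)$. By \eqref{eq-grow}, a $0$-cell meeting $\gamma(b,m)$ is
therefore $V_0(b)$, or $V_0(c)$, or a cell of level $0$. Finitely many of these
closed sets cover the path $\gamma(b,m)$, which joins $V_0(b)$ to $V_0(c)$.
The cells of level $0$ are pairwise disjoint. Hence either $V_0(b)$ meets
$V_0(c)$, or one cell $V_0(b')$ of level $0$ meets both of them.

In the first case, $b$ is a corner of $\Phi$ by Lemma \ref{lem-corner}. It is
joined by an edge to a corner of level $0$, so $b\in S+\Delta$. In the second
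case, $b'\in S$ by Lemma \ref{lem-corner}, and $b-b'\in\Delta$ by Lemma
\ref{lem-cell}(3). This proves \eqref{eq-inclusion}.

By Lemma \ref{lem-corner}, it now suffices to show that $c-a\in\Gamma'$ for
every corner $a$ of $\Phi$. We use the notation of Proposition \ref{prop-face}.

In case (1), take coordinates with respect to the basis $\Delta$. All
coordinates of a point of $S+\Delta-o$ are at least $-1$. Applying this to
$c-m_i-o$, we see that the $i$-th coordinate of $c-o$ is non-negative. The
coordinates of $c-o$ add up to $\nu(c-o)=0$. Hence $c=o$, and the assertion
follows.

In case (2), we have $S=\{o,\ o+m_1-m_2\}$. The set $\Delta$ is a $2\times2$
block of lattice points with sides $m_1-m_2$ and $m_1-m_4$, and $S+\Delta$ is a
$3\times2$ block. The only translates of $\Delta$ inside $S+\Delta$ are those by
the two points of $S$. Since $c-\Delta=(c-m_1-m_3)+\Delta$, it follows from
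\eqref{eq-inclusion} that $c-m_1-m_3\in S$. That is,
\[
 c=o+m_1+m_3\quad\text{or}\quad c=o+m_1+m_4 .
\]
Subtracting the four corners from $c$, we obtain respectively
\[
 m_1+m_3,\ m_3,\ m_2+m_3,\ m_2
 \qquad\text{or}\qquad
 m_1+m_4,\ m_4,\ m_2+m_4,\ m_1 .
\]
All of these are in $\Gamma'$.
\end{proof}

\begin{prop}\label{prop-island}
Let $K$ be an $h$-island containing a cell $V_h(c)$ with $\nu(c)\ge h+2$. If
$\nu(a)\in\{h,h+1\}$ and $V_h(a)$ meets $K$, then $c-a\in\Gamma'$.
\end{prop}

\begin{proof}
We use induction on $\nu(c)-h$, for all $h$ at once. By \eqref{eq-translate},
we may assume $h=0$. The case $\nu(c)=2$ is Lemma \ref{lem-two}, so let
$\nu(c)\ge3$.

Consider the union of the $0$-cells of level at least $3$, and let $K'\subset K$
be its connected component containing $V_0(c)$. By \eqref{eq-grow}, $K'$ lies in
the $1$-island containing $V_1(c)$. The induction hypothesis for $h=1$ and
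\eqref{eq-grow} give
\begin{equation}\label{eq-induction}
 c-b\in\Gamma'\quad\text{whenever $\nu(b)\in\{1,2\}$ and $V_0(b)$ meets $K'$.}
\end{equation}

Suppose first that $K'\ne K$. Since $K$ is connected, $K'$ meets a cell
$V_0(b)\subset K$ of level $2$. Then $c-b\in\Gamma'$ by \eqref{eq-induction},
and $b-a\in\Gamma'$ by Lemma \ref{lem-two}.

Suppose next that $K'=K$. If $\nu(a)=1$, then \eqref{eq-induction} applies with
$b=a$. Let $\nu(a)=0$. The rim of $V_0(a)$ is connected, and it is covered by
finitely many $0$-islands and cells of level $1$. It meets $K$. It is not
contained in $K$, because it contains the midpoints of the edges at $a$.
Distinct islands are disjoint closed sets, so some point of the rim lies both in
$K$ and in a cell $V_0(b)$ of level $1$. Then $c-b\in\Gamma'$ by
\eqref{eq-induction}, and $b-a\in\Delta$ by Lemma \ref{lem-cell}(3). In every
case $c-a\in\Gamma'$.
\end{proof}

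\begin{proof}[Proof of Theorem \ref{thm-monoid}]
Let $m\in\Gamma$ be irreducible. If $\nu(m)=1$, then $m\in\Delta$. If
$\nu(m)\ge2$, then $V_0(0)$ meets the island containing $V_0(m)$ by Proposition
\ref{prop-adjacent}, and so $m\in\Gamma'$ by Proposition \ref{prop-island}.
Thus $\Gamma$ is generated by $\Delta$. The theorem now follows from
Proposition \ref{prop-face}.
\end{proof}

\section{Resolution by two F-blowups}\label{sec-resolution}

\subsection{Toric varieties}

We use the fact that $\FB_{(l)}$ commutes with toric open immersions and with
products \cite[\S3.1]{Yas}.

\begin{thm}\label{thm-toric}
Let $X$ be a normal toric threefold. For $l\gg0$, the variety $Y:=\FB_{(l)}(X)$
is covered by toric open subsets isomorphic to $\AA^3$ or to
$\{x_1x_3=x_2x_4\}\subset\AA^4$. For every $l'\ge2$, the variety
$\FB_{(l')}(Y)$ is the blowup of $Y$ at its nodes, and it is smooth.
\end{thm}

\begin{proof}
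We may assume that $X$ is affine. If it has a torus factor $\GG_m^j$, we embed
this factor in $\AA^j$. We are then in the situation of Section
\ref{sec-toric}. By Proposition \ref{prop-chart} and Theorem \ref{thm-monoid},
the coordinate ring of a chart of $Y$ is either a polynomial ring or a
three-dimensional quotient of
\[
 k[x_1,x_2,x_3,x_4]/\langle x_1x_3-x_2x_4\rangle.
\]
The latter ring is a three-dimensional domain, so the quotient is the ring
itself. The last assertion follows from Lemma \ref{lem-node}, since
$\FB_{(l')}$ does not change $\AA^3$.
\end{proof}

\begin{cor}\label{cor-codim}
Let $X$ be a normal toric variety of dimension $d\ge3$. For $l\gg0$ and
$l'\ge2$, the variety $\FB_{(l')}(\FB_{(l)}(X))$ is smooth over an open subset
of $X$ whose complement has codimension at least four.
\end{cor}

\begin{proof}
The union of the orbits of codimension at most three is open. It is covered by
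finitely many products $U\times\GG_m^{d-3}$, where $U$ is a normal toric
threefold. Apply Theorem \ref{thm-toric} to each $U$.
\end{proof}

\begin{ex}\label{ex-fourfold}
Let $X=\{yy'=x_1x_2x_3\}\subset\AA^5$ and $l\ge2$. Choose a generic weight which
gives each $x_i$ weight close to $2$, and $y,y'$ weights close to $3$. By Lemma
\ref{lem-node}, the corresponding chart of $\FB_{(l)}(X)$ is obtained by
adjoining the six monomials $y/x_i$ and $y'/x_i$. These generate the whole
coordinate ring of the chart, since for instance $x_3=(y/x_1)(y'/x_2)$. They form
a $2\times3$ matrix of rank one. So the chart is the cone over the Segre variety
$\PP^1\times\PP^2$, which is not a hypersurface singularity.
\end{ex}

\subsection{Varieties with toric singularities}

Let $k$ be a perfect field of characteristic $p>0$, with algebraic closure
$\bar k$. We say that a variety $X$ has \emph{normal toric singularities} if
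$X_{\bar k}$ has an \'etale cover by varieties which are \'etale over normal
toric varieties. No compatibility among these charts is required.

\begin{thm}\label{thm-local}
Let $X$ be a threefold with normal toric singularities. For $e\gg0$, the variety
$Y:=\FB_e(X)$ is normal, and $Y_{\bar k}$ is smooth apart from finitely many
points at which it is \'etale locally a node. For every $e'\ge1$, the variety
$\FB_{e'}(Y)$ is smooth. The morphism $\FB_{e'}(Y)\to X$ is projective and is an
isomorphism over the smooth locus of $X$.
\end{thm}

\begin{proof}
F-blowups commute with extensions of perfect fields and with \'etale morphisms
\cite[\S2.3]{Yas}. Finitely many toric charts cover $X_{\bar k}$. Take $e$ so
large that Theorem \ref{thm-toric} applies to all of them with $l=p^e$. This
gives the assertions on singularities. The last assertion holds for any
composition of F-blowups \cite[\S2.1]{Yas}.
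\end{proof}

Being a composition of F-blowups, this resolution is equivariant for all
automorphisms of $X$.

\subsection{$G$-Hilbert schemes and essential divisors}

Here $k$ is algebraically closed. We denote by $\GHilb(\AA^3)$ the closure of
the set of free $G$-orbits in the Hilbert scheme. For simplicial cones, Theorem
\ref{thm-toric} takes the following form, which was proved in \cite{Ked,Kai} for
canonical quotients.

\begin{cor}\label{cor-G}
Let $G\subset GL(3,k)$ be a finite abelian group whose order is invertible in
$k$. Then $\GHilb(\AA^3)$ has at worst nodes.
\end{cor}

\begin{proof}
Diagonalize $G$. Then $X:=\AA^3/G$ is given by $C=\RR_{\ge0}^3$ and the lattice
$M\subset\ZZ^3$ of invariant monomials. Replacing the coordinates of $\xi$ by
their integer parts does not change $I_\xi$. So the $I_\xi$ are, up to
isomorphism, the eigenspaces of $G$ in the polynomial ring. For $l\gg0$, it
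follows that $\FB_{(l)}(X)$ is the universal flattening of the push-forward of
$\cO_{\AA^3}$. This is $\GHilb(\AA^3)$ (see \cite[\S2.1]{HSY}).
\end{proof}

\begin{ex}\label{ex-node}
Nodes do occur, as is known from \cite{Ked}. Let $G$ be of order $5$, acting on
$x,y,z$ with weights $2,3,1$. Choose a generic weight close to $(2,3,3)$. The
monomials of least weight in the five eigenspaces are $1,z,x,y,x^2$. The
corresponding chart is generated by
\[
 \frac{xz}{y},\quad\frac{y^2}{z},\quad\frac{yz}{x^2},\quad\frac{x^3}{z},\quad
 xy,\quad\frac{z^2}{x}.
\]
The last two are redundant, and the first four satisfy
$(xz/y)(y^2/z)=(yz/x^2)(x^3/z)$. The chart is a node. So the second F-blowup in
Theorem \ref{thm-toric} cannot be omitted.
\end{ex}

Ch\'avez-Mart\'inez, Duarte and Yasuda \cite{CDY} asked whether essential
divisors appear on F-blowups. This fails in dimension four \cite{CKY}. In
dimension three, the argument used by Kaijima \cite{Kai} for canonical quotients
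now applies to every cone.

\begin{cor}\label{cor-essential}
Let $X$ be a normal toric threefold and $l\gg0$. A divisor which appears on
every toric resolution of $X$ appears on $\FB_{(l)}(X)$.
\end{cor}

\begin{proof}
Subdivide the cone of each node of $\FB_{(l)}(X)$ along a diagonal. This gives a
toric resolution of $X$ and adds no ray to the fan.
\end{proof}

\end{document}
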